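\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Appr}{\operatorname{Appr}}
\newcommand{\Prim}{\operatorname{Prim}}

\begin{document}

\title[The approximate double commutant theorem]{Centrally prime $C^*$-algebras
and the approximate double commutant theorem}
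\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a unital $C^*$-subalgebra of a unital $C^*$-algebra $B$. The
approximate double commutant of $A$ in $B$ consists of the elements that
asymptotically commute with every bounded net in $B$ that asymptotically
commutes with $A$. We compute it for all $A$ and $B$: it is the intersection of
the algebras $A+I$, where $I$ runs over the primal ideals of $B$, and this
description comes with a two-sided norm estimate. We deduce that it is generated
by $A$ and the centre of $B$ for every $A$ if and only if $B$ is centrally prime,
and that in this case a distance formula holds with a universal constant. For von
Neumann algebras with no type I summand and for infinite-dimensional simple
$C^*$-algebras the formula is an equality. This settles Hadwin's question on
distance formulas for arbitrary $C^*$-subalgebras of a factor: the answer is
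positive for nets of unitaries, and negative, already in a free group factor, for
nets of projections. We also answer his question about nets of projections in
algebras of real rank zero.
\end{abstract}

\maketitle

\section{Introduction}

By von Neumann's theorem~\cite{N}, a unital weakly closed $*$-algebra of operators
on a Hilbert space $H$ can be recovered from its commutant in the algebra $\LL(H)$
of all bounded operators. Kadison~\cite{Ka62} showed that this is no longer so
when $\LL(H)$ is replaced by a general factor. There is a second double commutant
theorem, which concerns the norm topology: Hadwin~\cite{H78}, using Voiculescu's
work~\cite{V76}, proved that a unital $C^*$-subalgebra of $\LL(H)$ can be
recovered from the bounded nets that asymptotically commute with it.

The second theorem makes sense in any unital $C^*$-algebra $B$. Let $A$ be a
unital $C^*$-subalgebra of $B$. Call a bounded net $(W_\lambda)$ in $B$
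\emph{$A$-central} if $\|[a,W_\lambda]\|\to0$ for every $a\in A$, and for $T\in B$
put
\[
\Delta(T,A)=\sup\Bigl\{\limsup_\lambda\|[T,W_\lambda]\|:\ (W_\lambda)
\text{ an $A$-central net of contractions in }B\Bigr\}.
\]
The \emph{approximate double commutant} of $A$ in $B$ is
$\Appr(A,B)''=\{T\in B:\Delta(T,A)=0\}$. If $Z(B)$ denotes the centre of $B$, then
clearly
\begin{equation}\label{e:trivial}
\Delta(T,A)\le2\dist\bigl(T,C^*(A\cup Z(B))\bigr).
\end{equation}
This leads to three questions. What is $\Appr(A,B)''$? For which $B$ is it equal
to $C^*(A\cup Z(B))$ for all $A$? And when can \eqref{e:trivial} be reversed up to
a constant, that is, when is there a \emph{distance formula}?

Following~\cite{H14}, $B$ is called \emph{centrally prime} if, whenever
$0\le x,y\le1$ and $xBy=0$, there is $e\in Z(B)$ with $x\le e$ and $y\le1-e$. Prime
$C^*$-algebras and von Neumann algebras have this property. The earlier results
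closest to ours are the following.
\begin{itemize}
\item For $B=\LL(H)$ there is a distance formula for every $A$, with a universal
constant (Hadwin~\cite{H92}).
\item If $B$ is centrally prime and $A$ is commutative, then
$\Appr(A,B)''=C^*(A\cup Z(B))$. If moreover $B$ is a von Neumann algebra, there is
a distance formula, and nets of projections suffice for it (Hadwin~\cite{H14}).
\item There are distance formulas for AH subalgebras of von Neumann algebras and
for AF subalgebras of primitive $C^*$-algebras (Hadwin and Shen~\cite{HS14}).
\item If $B$ is primitive, then $\Appr(A,B)''=A$ for every $A$, and every
separable unital subalgebra of an ultraproduct of primitive $C^*$-algebras is its
own relative double commutant (Farah~\cite{F17}).
\item For $A=\C1$ the number $\Delta(T,A)$ is the norm of an inner derivation, and
the existence of a distance formula is decided by the topology of the primitive
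ideal space of $B$ (Somerset~\cite{S93,S94}).
\end{itemize}

Hadwin asked whether his distance formula has an analogue for arbitrary
$C^*$-subalgebras of a factor~\cite[Question~2]{H14}, and whether nets of
projections are available in algebras of real rank zero~\cite[Question~3]{H14}.
We answer both questions, the first of them as a consequence of a theorem in
which nothing is assumed about $A$ or $B$.

\subsection*{The description by ideals}
The relevant ideals are those of Archbold and Batty~\cite{AB86} and of
Somerset~\cite{S94}.

\begin{definition}\label{d:primal}
An ideal $I$ of $B$ is \emph{$n$-primal} if, whenever $J_1,\dots,J_n$ are ideals
with $J_1J_2\cdots J_n=0$, at least one $J_i$ is contained in $I$. It is
\emph{primal} if it is $n$-primal for every $n$.
\end{definition}

\begin{introthm}[Theorem~\ref{t:formula}]\label{ti:formula}
For every unital $C^*$-algebra $B$, every unital $C^*$-subalgebra $A$ and every
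$T\in B$,
\[
\tfrac12\Delta(T,A)\le\sup_{I\text{ primal}}\dist(T,A+I)
\le\sup_{I\text{ $2$-primal}}\dist(T,A+I)\le14\,\Delta(T,A).
\]
In particular $\Appr(A,B)''=\bigcap_{I\text{ primal}}(A+I)$.
\end{introthm}

\subsection*{Main results}
It turns out that the condition which Hadwin introduced for commutative
subalgebras is sufficient for all subalgebras, and is also necessary.

\begin{introthm}[Theorem~\ref{t:main}]\label{ti:main}
For a unital $C^*$-algebra $B$ the following are equivalent.
\begin{enumerate}[(1)]
\item $B$ is centrally prime.
\item $\Appr(A,B)''=C^*(A\cup Z(B))$ for every unital $C^*$-subalgebra $A$.
\item For every unital $C^*$-subalgebra $A$ and every $T\in B$ there is an
$A$-central net of unitaries $U_\lambda\in B$ such that
\[
\dist\bigl(T,C^*(A\cup Z(B))\bigr)\le14\lim_\lambda\|[T,U_\lambda]\|.
\]
\end{enumerate}
\end{introthm}

Theorem~\ref{ti:main} applies to every von Neumann algebra. It also gives a
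double commutant theorem, with a distance formula, in ultraproducts and sequence
algebras of centrally prime algebras (Corollary~\ref{c:ultra}). In many cases the
best constant can be found.

\begin{introthm}[Theorem~\ref{t:exact} and Corollary~\ref{c:exact}]\label{ti:exact}
If $B$ is a von Neumann algebra with no type I summand, or an infinite-dimensional
simple unital $C^*$-algebra, then \eqref{e:trivial} is an equality for all $A$
and $T$.
\end{introthm}

For primitive $B$, a distance formula with a larger constant can also be
extracted by combining Farah's argument with~\cite{H92}. The main new step is the
passage from the primitive quotients of $B$ to quotients that are not prime. The
norm of an element is only lower semicontinuous on the primitive ideal space, so
an approximation modulo one primitive ideal need not persist on a neighbourhood,
and partitions of unity are not available. We patch the approximations in the
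second dual instead. The result is a Stone--Weierstrass theorem with an error
term (Theorem~\ref{t:glue}).

\subsection*{Nets of projections}
Hadwin's formula for commutative subalgebras is stated with projections in place
of unitaries. In that form it does not extend to all subalgebras.

\begin{introthm}\label{ti:proj}
\begin{enumerate}[(i)]
\item Every $\mathrm{II}_1$ factor without property $\Gamma$ contains a finitely
generated $C^*$-subalgebra $A$ such that every $A$-central net of projections
eventually takes only the values $0$ and $1$ (Proposition~\ref{p:full}).
\item Let $B$ be centrally prime of real rank zero, let $Z(B)\subseteq A\subseteq
D$ be commutative $C^*$-subalgebras, and let $T=T^*\in D$. Then there is an
$A$-central net of projections $E_\lambda\in B$ with
$\lim_\lambda\|[T,E_\lambda]\|=\dist(T,A)$ (Proposition~\ref{p:rr0}).
\end{enumerate}
\end{introthm}

\subsection*{Open problems and organization}
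We do not claim that the constant $14$ is optimal, and we do not treat
\cite[Question~1]{H14}, which concerns exact commutants. Some remaining questions
are stated in Section~\ref{s:problems}. Section~\ref{s:nets} constructs
$A$-central nets from intertwining operators. Section~\ref{s:local} estimates
distances in primitive quotients and patches the estimates together.
Section~\ref{s:main} proves Theorems~\ref{ti:formula}--\ref{ti:exact} and gives
examples, and Section~\ref{s:proj} proves Theorem~\ref{ti:proj}.

\subsection*{Notation and terminology}

\emph{Algebras and ideals.} Throughout, $B$ is a unital $C^*$-algebra and $A$ is a
$C^*$-subalgebra containing the unit of $B$. Neither is assumed separable. Ideals
are closed and two-sided. For an ideal $J$ the sum $A+J$ is closed,
$A/(A\cap J)$ embeds isometrically in $B/J$, and $\dist(T,A+J)$ is the distance
from $T+J$ to the image of $A$ in $B/J$. The \emph{cosupport} of $J$ is the central
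projection $q\in B^{**}$ with $J^{**}=(1-q)B^{**}$; thus $\|qb\|=\|b+J\|$ for
$b\in B$. The set of primitive ideals, with the hull-kernel topology, is
$\Prim B$, and $\K(H)$ is the algebra of compact operators on $H$.

\emph{States.} The GNS triple of a state $\varphi$ is
$(\pi_\varphi,H_\varphi,\xi_\varphi)$. A \emph{vector state} of a representation
$\theta$ is a state $b\mapsto\langle\theta(b)\xi,\xi\rangle$ with $\|\xi\|=1$. Sets
of states carry the weak$^*$ topology. Our general reference is~\cite{Di77}.

\emph{Glimm ideals.} Write $Z(B)=C(\Omega)$. For $t\in\Omega$ the \emph{Glimm
ideal} $G_t$ is the ideal of $B$ generated by the central elements vanishing at
$t$. We use the following standard facts: $G_t\ne B$; $z-z(t)1\in G_t$ for
$z\in Z(B)$; and for $b\in B$ the function $t\mapsto\|b+G_t\|$ is upper
semicontinuous, with supremum $\|b\|$.

\emph{Insertion.} The Kat\v etov--Tong theorem~\cite[1.7.15]{En89} says that if
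$u\le v$ are real functions on a compact Hausdorff space, $u$ upper and $v$ lower
semicontinuous, then there is a continuous function between them.

\section{Central nets from intertwining operators}\label{s:nets}

For a finite set $F\subseteq A$ and $\varepsilon>0$ put
\[
\Delta_{F,\varepsilon}(T)=\sup\{\|[T,W]\|:\ W\in B,\ \|W\|\le1,\
\|[a,W]\|\le\varepsilon\text{ for }a\in F\}.
\]
The use of the Russo--Dye theorem in the next lemma is taken
from~\cite[Remark~1]{H14}.

\begin{lemma}\label{l:basic}
Let $T\in B$.
\begin{enumerate}[(i)]
\item $\Delta(T,A)=\inf_{F,\varepsilon}\Delta_{F,\varepsilon}(T)$.
\item There is an $A$-central net of unitaries with
$\lim_\lambda\|[T,U_\lambda]\|=\Delta(T,A)$.
\item There is a separable unital $C^*$-subalgebra $A_0\subseteq A$ with
$\Delta(T,A_0)=\Delta(T,A)$.
\item $\Delta(\cdot,A)$ is a seminorm that vanishes on $A$ and satisfies
$\Delta(T^*,A)=\Delta(T,A)$. It does not change when $A$ is replaced by
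$C^*(A\cup Z(B))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d$ be the infimum. An $A$-central net of contractions eventually
satisfies the constraints defining $\Delta_{F,\varepsilon}$, so $\Delta(T,A)\le d$.
The pairs $\lambda=(F,\varepsilon)$ form a directed set. For each of them choose
$W_\lambda$ satisfying these constraints with $\|[T,W_\lambda]\|\ge d-\varepsilon$.
This net is $A$-central, so $\Delta(T,A)\ge d$.

(ii) The $A$-central nets indexed by this directed set form a unital
$C^*$-algebra, on which $\limsup_\lambda\|[T,W_\lambda]\|$ is a continuous
seminorm. Its supremum over the unit ball is $d$. The unit ball is the closed
convex hull of the unitaries~\cite{RD66}, so the supremum over the unitaries is
also $d$. Hence for each $\lambda=(F,\varepsilon)$ the element $W_\lambda$ in the
proof of (i) can be chosen unitary.

(iii) Choose pairs $(F_n,\varepsilon_n)$ along which the infimum in (i) is
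approached, and let $A_0$ be generated by $1$ and the sets $F_n$.

(iv) The adjoint of an $A$-central net is $A$-central, and an $A$-central net is
$C^*(A\cup Z(B))$-central. The remaining assertions are immediate.
\end{proof}

The following convexity argument is the one on which Farah's theorem~\cite{F17}
rests. We need it in a quantitative form.

\begin{lemma}[{cf.~\cite{F17}}]\label{l:convex}
Let $\theta$ be an irreducible representation of $B$ on $H$, and let
$S\in\theta(A)'$ be a contraction. Then $\|[\theta(T),S]\|\le\Delta(T,A)$ for every
$T\in B$.
\end{lemma}

\begin{proof}
There is a central projection $z\in B^{**}$ such that the normal extension of
$\theta$ is an isomorphism of $zB^{**}$ onto $\LL(H)$. Let $s\in zB^{**}$
correspond to $S$. Then $s$ is a contraction commuting with $A$.

Let $r<\|[\theta(T),S]\|$, choose unit vectors $\xi,\eta$ with
$\operatorname{Re}\langle[\theta(T),S]\xi,\eta\rangle>r$, and put
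\[
\mathcal C=\{W\in B:\ \|W\|\le1,\
\operatorname{Re}\langle\theta([T,W])\xi,\eta\rangle>r\}.
\]
This set is convex, and by Goldstine's theorem $s$ lies in its weak$^*$ closure in
$B^{**}$. Hence, for a finite set $F\subseteq A$, the origin lies in the weak
closure of the convex set $\{([a,W])_{a\in F}:W\in\mathcal C\}\subseteq B^F$, and
therefore in its norm closure. Thus $\Delta_{F,\varepsilon}(T)>r$ for all $F$ and
$\varepsilon$, and Lemma~\ref{l:basic}(i) applies.
\end{proof}

\subsection*{Linked states}
We extend Lemma~\ref{l:convex} to operators between two different
representations.

\begin{definition}\label{d:linked}
States $\varphi$ and $\psi$ of $B$ are \emph{linked} if for all neighbourhoods $U$
of $\varphi$ and $V$ of $\psi$ there is an irreducible representation of $B$ that
has a vector state in $U$ and a vector state in $V$.
\end{definition}

In particular, $\varphi$ is linked to itself if and only if it is a limit of pure
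states.

\begin{proposition}\label{p:transfer}
Let $\varphi$ and $\psi$ be linked, and let $T\in B$.
\begin{enumerate}[(i)]
\item If $S:H_\psi\to H_\varphi$ is a contraction with
$\pi_\varphi(a)S=S\pi_\psi(a)$ for all $a\in A$, then
$\|\pi_\varphi(T)S-S\pi_\psi(T)\|\le\Delta(T,A)$.
\item If $\varphi|_A=\psi|_A$, then $|\varphi(T)-\psi(T)|\le\Delta(T,A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) There are irreducible representations $\theta_\lambda$ on $H_\lambda$,
$\lambda\in\Lambda$, unit vectors $\xi_\lambda,\eta_\lambda\in H_\lambda$, and an
ultrafilter $\U$ on $\Lambda$ along which the vector states of $\xi_\lambda$ and
$\eta_\lambda$ converge to $\varphi$ and $\psi$. Let $H$ be the Hilbert space
ultraproduct of the $H_\lambda$. The algebra $\widetilde B=\ell^\infty(\Lambda,B)$
acts on $H$ coordinatewise; call this representation $\theta$. By Kadison's
transitivity theorem the unitary group of $B$ is transitive on the unit sphere of
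each $H_\lambda$. So the unitary group of $\widetilde B$ is transitive on the unit
sphere of $H$, and $\theta$ is irreducible.

Regard $B$ as the subalgebra of constant families in $\widetilde B$. Norms in
$\widetilde B$ are suprema over the coordinates, so
$\Delta_{F,\varepsilon}(T)$, and with it $\Delta(T,A)$, is the same in
$\widetilde B$ as in $B$. The formulas
\[
V_1\pi_\varphi(b)\xi_\varphi=(\theta_\lambda(b)\xi_\lambda)_\U,\qquad
V_2\pi_\psi(b)\xi_\psi=(\theta_\lambda(b)\eta_\lambda)_\U
\]
define isometries $V_1:H_\varphi\to H$ and $V_2:H_\psi\to H$ that intertwine the
actions of $B$. The contraction $\widetilde S=V_1SV_2^*$ commutes with $\theta(A)$,
and $V_1^*[\theta(T),\widetilde S]V_2=\pi_\varphi(T)S-S\pi_\psi(T)$. Apply
Lemma~\ref{l:convex} in $\widetilde B$.

(ii) Let $S$ be the partial isometry that sends $\pi_\psi(a)\xi_\psi$ to
$\pi_\varphi(a)\xi_\varphi$ for $a\in A$ and vanishes on
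$(\pi_\psi(A)\xi_\psi)^\perp$. It satisfies the hypothesis of (i), and
$S\xi_\psi=\xi_\varphi$, $S^*\xi_\varphi=\xi_\psi$. Hence
\[
\varphi(T)-\psi(T)=
\langle(\pi_\varphi(T)S-S\pi_\psi(T))\xi_\psi,\xi_\varphi\rangle.\qedhere
\]
\end{proof}

We shall use two sources of linked states.

\begin{lemma}\label{l:linked}
\begin{enumerate}[(i)]
\item Any two pure states that vanish on the same $2$-primal ideal are linked.
\item Let $\theta$ be an irreducible representation on $H$ and
$J=\theta^{-1}(\K(H))$. If each of $\varphi,\psi$ is either a vector state of
$\theta$ or a state vanishing on $J$, then $\varphi$ and $\psi$ are linked.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let the pure states $\varphi_1,\varphi_2$ vanish on the $2$-primal ideal $I$,
and let $U_i$ be an open neighbourhood of $\varphi_i$ in the set of pure states.
The canonical map from the pure states to the spectrum of $B$ is
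open~\cite[3.4.11]{Di77}. So there is an ideal $J_i$ such that an irreducible
representation has a vector state in $U_i$ exactly when it does not vanish on
$J_i$. Since $\pi_{\varphi_i}$ vanishes on $I$ but not on $J_i$, we have
$J_i\not\subseteq I$. Hence $J_1J_2\ne0$. An irreducible representation that does
not vanish on $J_1J_2$ has vector states in both $U_1$ and $U_2$.

(ii) By Glimm's lemma (\cite{G60}, \cite[11.2.1]{Di77}), every state vanishing on
$J$ is a limit of vector states of $\theta$.
\end{proof}

\section{Distances in quotients}\label{s:local}

In this section we first bound the distance from $T$ to $A$ modulo a single
primitive ideal. We then show how such bounds can be combined. The second step
involves no commutators.

\subsection*{Primitive quotients}

\begin{lemma}\label{l:dense}
Let $J$ be an ideal such that every state vanishing on $J$ is a limit of pure
states of $B$. Then $\dist(T,A+J)\le\frac12\Delta(T,A)$ for every $T\in B$.
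\end{lemma}

\begin{proof}
Let $f\in B^*$ have norm one and vanish on $A+J$. By the polar decomposition of
functionals on $B/J$, there are a state $\varphi$ vanishing on $J$ and vectors
$\xi,\eta$ in the unit ball of $H_\varphi$ such that
$f(b)=\langle\pi_\varphi(b)\xi,\eta\rangle$ for all $b$. Let
$p\in\pi_\varphi(A)'$ be the projection onto the closure of $\pi_\varphi(A)\xi$,
and put $S=2p-1$. Then $S\xi=\xi$, and $S\eta=-\eta$ because $f|_A=0$. Therefore
$\langle[\pi_\varphi(T),S]\xi,\eta\rangle=2f(T)$. Since $\varphi$ is linked to
itself, Proposition~\ref{p:transfer}(i) gives $2|f(T)|\le\Delta(T,A)$. The lemma
follows from the Hahn--Banach theorem.
\end{proof}

The next estimate plays the role of the main result of~\cite{H92}. As in the work
of Glimm~\cite{G60} and Voiculescu~\cite{V76}, the compact operators in $A$ have to
be treated separately.

\begin{proposition}\label{p:primitive}
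If $P\in\Prim B$ and $T=T^*\in B$, then $\dist(T,A+P)\le2\Delta(T,A)$.
\end{proposition}

\begin{proof}
Put $\delta=\Delta(T,A)$ and fix $\varepsilon>0$. Let $\theta$ be an irreducible
representation on $H$ with kernel $P$, and let $J=\theta^{-1}(\K(H))$. By
Lemmas~\ref{l:linked}(ii) and~\ref{l:dense}, $\dist(T,A+J)\le\delta/2$. This
finishes the proof if $J=P$, so assume $J\ne P$; then
$\theta(B)\supseteq\K(H)$. After subtracting a self-adjoint element of $A$ from
$T$ we may assume that
\begin{equation}\label{e:ess}
\|T+J\|\le\delta/2+\varepsilon.
\end{equation}
Let $L=\theta(A)\cap\K(H)=\theta(A\cap J)$, let $p\in\theta(A)'$ be the projection
onto the closed span of $LH$, and let $M$ be the $\sigma$-weak closure of $L$. Then
$M$ is a von Neumann algebra on $pH$, and it contains $\theta(A)p$ because $L$ is
an ideal of $\theta(A)$. We estimate the corners of $X=\theta(T)$ with respect to
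$p$.

\emph{The corner $pXp$.} Since $L$ consists of compact operators, its action on
$pH$ is a direct sum of irreducible representations, each of finite
multiplicity~\cite[Section~1.4]{Ar76}. So the commutant of $M$ on $pH$ is a product
of matrix algebras, and its unitary group is compact in the strong topology. If
$u$ belongs to this group, then $u\oplus0\in\theta(A)'$, and
Lemma~\ref{l:convex} gives $\|u\,pXp\,u^*-pXp\|\le\delta$. Averaging over $u$ we
obtain $Y\in M$ with $\|pXp-Y\|\le\delta$.

\emph{The off-diagonal corners.} Lemma~\ref{l:convex} with $S=2p-1$ gives
$\|pX(1-p)\|\le\delta/2$.

\emph{The corner $(1-p)X(1-p)$.} Let $\varphi$ be the vector state of a unit
vector in $(1-p)H$. It vanishes on $A\cap J$, so $\varphi|_A$ defines a state of
$A/(A\cap J)\subseteq B/J$. Extending this state to $B/J$, we get a state $\psi$ of
$B$ that vanishes on $J$ and agrees with $\varphi$ on $A$. By
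Lemma~\ref{l:linked}(ii), Proposition~\ref{p:transfer}(ii) and~\eqref{e:ess},
$|\varphi(T)|\le3\delta/2+\varepsilon$. As $X$ is self-adjoint,
$\|(1-p)X(1-p)\|\le3\delta/2+\varepsilon$.

Thus the diagonal part of $X-Y$ has norm at most $3\delta/2+\varepsilon$ and its
off-diagonal part has norm at most $\delta/2$, so $\|X-Y\|\le2\delta+\varepsilon$.

Now let $f$ be a functional of norm one on $\theta(B)$ that vanishes on
$\theta(A)$. Write $f=f_0+f_1$, where $f_0$ is the restriction of a normal
functional on $\LL(H)$ of the same norm, $f_1$ vanishes on $\K(H)$, and
$\|f_0\|+\|f_1\|=1$. Both $f$ and $f_1$ vanish on $L$. Hence so does $f_0$, and by
normality $f_0(Y)=0$. Therefore
\[
|f(X)|\le\|f_0\|\,\|X-Y\|+\|f_1\|\,\|T+J\|\le2\delta+\varepsilon.
\]
Since $f$ and $\varepsilon$ are arbitrary, $\dist(X,\theta(A))\le2\delta$.
\end{proof}

\subsection*{Patching over the primitive ideal space}

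\begin{lemma}\label{l:cover}
Let $J_1,J_2,\dots$ be ideals of $B$ with cosupports $q_1,q_2,\dots$. If every
primitive ideal contains some $J_n$, then $\bigvee_nq_n=1$.
\end{lemma}

\begin{proof}
Otherwise there is a state $\sigma$ whose normal extension vanishes on every
$q_n$. Using approximate units, choose $h_n\in J_n$ with $0\le h_n\le1$ and
$\sigma(1-h_n)<2^{-n}$. The function $\varphi\mapsto\sum_n\varphi(1-h_n)$ from the
state space to $[0,\infty]$ is affine and lower semicontinuous, and its value at
$\sigma$ is less than $1$. The set on which it attains its minimum is a nonempty
closed face, and so contains a pure state $\varphi$. Then $\varphi(h_n)>0$ for all
$n$, so the primitive ideal $\ker\pi_\varphi$ contains no $J_n$, a contradiction.
\end{proof}

\begin{theorem}\label{t:glue}
Let $T=T^*\in B$ and $\alpha,\beta\ge0$. Assume:
\begin{enumerate}[(a)]
\item there are self-adjoint $a_1,a_2,\dots\in A$ such that for every
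$P\in\Prim B$ there is $n$ with $\|T-a_n+P\|\le\alpha$;
\item $|\varphi(T)-\psi(T)|\le\beta$ whenever $\varphi,\psi$ are pure states of $B$
that agree on $A$.
\end{enumerate}
Then $\dist(T,A)\le3\alpha+\beta$.
\end{theorem}

\begin{proof}
Let $J_n$ be the intersection of the primitive ideals $P$ with
$\|T-a_n+P\|\le\alpha$ (so $J_n=B$ if there are none), and put $I_n=A\cap J_n$. Then
\begin{equation}\label{e:Jn}
\|T-a_n+J_n\|\le\alpha,
\end{equation}
and by (a) every primitive ideal contains some $J_n$. Let $q_n\in B^{**}$ be the
cosupport of $J_n$, let $r_n\in A^{**}$ be the cosupport of the ideal $I_n$ of $A$,
and put
\[
z_n=q_n\prod_{m<n}(1-q_m),\qquad e_n=r_n\prod_{m<n}(1-r_m).
\]
The $z_n$ are orthogonal central projections of $B^{**}$, with sum $1$ by
Lemma~\ref{l:cover}. The $e_n$ are orthogonal central projections of $A^{**}$ whose
sum dominates every $r_n$.

\emph{Step 1: $\|r_nr_m(a_n-a_m)\|\le2\alpha+\beta$ for all $n,m$.} The projection
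$r_nr_m$ is the cosupport of $I_n+I_m$, and $a_n-a_m$ is self-adjoint. So it
suffices to bound $|\omega(a_n-a_m)|$ for a pure state $\omega$ of $A$ that
vanishes on $I_n+I_m$. Since $A/I_n\subseteq B/J_n$, the state $\omega$ extends to
a pure state $\varphi$ of $B$ vanishing on $J_n$. Likewise it extends to a pure
state $\psi$ vanishing on $J_m$. By~\eqref{e:Jn} and (b),
\[
|\omega(a_n-a_m)|\le|\varphi(a_n-T)|+|\varphi(T)-\psi(T)|+|\psi(T-a_m)|
\le2\alpha+\beta.
\]

\emph{Step 2: there is $x\in A^{**}$ with $\|r_n(a_n-x)\|\le2\alpha+\beta$ for all
$n$.} We have $\|r_ma_m\|=\|a_m+J_m\|\le\|T\|+\alpha$, so the series
$x=\sum_me_ma_m$ converges strongly in $A^{**}$. Moreover
$r_n(a_n-x)=\sum_me_mr_n(a_n-a_m)$. The terms of this sum have orthogonal central
supports, and by Step~1 each has norm at most $2\alpha+\beta$.

\emph{Step 3.} Let $f\in B^*$ have norm one and vanish on $A$. Put
$f_n(b)=f(z_nb)$ and $g_n=f_n|_A$. Then $f=\sum_nf_n$ and $\sum_n\|f_n\|=1$. Since
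$f_n$ vanishes on $J_n$, the functional $g_n$ vanishes on $I_n$, and so
$g_n(y)=g_n(r_ny)$ for $y\in A^{**}$. The series $\sum_ng_n$ converges absolutely
to $f|_A=0$ in $A^*$, so $\sum_ng_n(x)=0$. Hence
\[
f(T)=\sum_n\bigl(f_n(T)-g_n(x)\bigr)
=\sum_n\bigl(f_n(T-a_n)+g_n(r_n(a_n-x))\bigr).
\]
By~\eqref{e:Jn} and Step~2, the $n$th term has absolute value at most
$(3\alpha+\beta)\|f_n\|$. Thus $|f(T)|\le3\alpha+\beta$, and the theorem follows
from the Hahn--Banach theorem.
\end{proof}

\begin{corollary}\label{c:two}
If $A$ is separable, then for every $T\in B$
\[
\dist(T,A)\le10\sup_{P,Q\in\Prim B}\dist\bigl(T,A+(P\cap Q)\bigr).
\]
\end{corollary}

\begin{proof}
Let $\rho$ be the supremum. If $T=T^*$, then (a) holds with any $\alpha>\rho$ and a
dense sequence in the self-adjoint part of $A$. Condition (b) holds with
$\beta=2\rho$, as one sees by taking $P=\ker\pi_\varphi$ and $Q=\ker\pi_\psi$. So
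$\dist(T,A)\le5\rho$. In general, apply this to the real and imaginary parts of
$T$, for each of which the supremum is at most $\rho$.
\end{proof}

\begin{remark}
For separable $B$, the case of Corollary~\ref{c:two} in which the supremum is zero
also follows from the factorial Stone--Weierstrass theorem of Longo~\cite{Lo84}
and Popa~\cite{Po84}. That theorem is not used here.
\end{remark}

\section{The approximate double commutant: main theorems and examples}\label{s:main}

We now apply Theorem~\ref{t:glue} in the quotient by a $2$-primal ideal.
Proposition~\ref{p:primitive} provides condition (a), and the results on linked
states provide condition (b). Centrally prime algebras are exactly those whose
Glimm ideals are $2$-primal, and this leads to Theorem~\ref{ti:main}.

\begin{theorem}\label{t:formula}
For every $T\in B$,
\[
\tfrac12\Delta(T,A)\le\sup_{I\text{ primal}}\dist(T,A+I)
\le\sup_{I\text{ $2$-primal}}\dist(T,A+I)\le14\,\Delta(T,A).
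\]
If $T=T^*$, the constant $14$ can be replaced by $7$.
\end{theorem}

\begin{proof}
Put $\delta=\Delta(T,A)$. The middle inequality is trivial.

For the first one, take a net $(U_\lambda)$ as in Lemma~\ref{l:basic}(ii) and
irreducible representations $\theta_\lambda$ with
$\|\theta_\lambda([T,U_\lambda])\|=\|[T,U_\lambda]\|$. Let $\U$ be an ultrafilter
containing all tails of the index set. Then $b\mapsto\lim_\U\|\theta_\lambda(b)\|$
is a $C^*$-seminorm, so it equals $\|b+I\|$, where $I$ is its kernel. If
$J_1\cdots J_n=0$, then each $\theta_\lambda$ vanishes on some $J_i$. One index $i$
works for a set of $\lambda$ belonging to $\U$, and then $J_i\subseteq I$. So $I$ is
primal. For every $a\in A$,
\[
\delta=\lim_\U\|\theta_\lambda([T-a,U_\lambda])\|\le2\|T-a+I\|.
\]

For the last inequality, let $I\ne B$ be $2$-primal, and suppose first that
$T=T^*$. Choose $A_0$ as in Lemma~\ref{l:basic}(iii), and let $(a_n)$ be dense in
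its self-adjoint part. By Proposition~\ref{p:primitive} applied to $A_0$, we have
$\dist(T,A_0+P)\le2\delta$ for every primitive ideal $P$. So the images of $A$, $T$
and $(a_n)$ in $B/I$ satisfy condition (a) of Theorem~\ref{t:glue} with any
$\alpha>2\delta$. By Lemma~\ref{l:linked}(i) and Proposition~\ref{p:transfer}(ii)
they satisfy (b) with $\beta=\delta$. Hence $\dist(T,A+I)\le7\delta$. For general
$T$, apply this to the real and imaginary parts and use Lemma~\ref{l:basic}(iv).
\end{proof}

\begin{corollary}\label{c:appr}
We have
\[
\Appr(A,B)''=\bigcap_{I\text{ primal}}(A+I)=\bigcap_{I\text{ $2$-primal}}(A+I).
\]
If $A$ is separable, it suffices to take the intersection over the $2$-primal
ideals of the form $P\cap Q$ with $P,Q\in\Prim B$.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{t:formula}, since each $A+I$ is
closed. For the second, note that an ideal containing a $2$-primal ideal $I$ is
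itself $2$-primal, and apply Corollary~\ref{c:two} in $B/I$.
\end{proof}

\subsection*{Centrally prime algebras}
The reduction to Glimm quotients is standard.

\begin{lemma}\label{l:glimm}
If $Z(B)\subseteq A$, then $\dist(T,A)=\sup_{t\in\Omega}\dist(T,A+G_t)$ for every
$T\in B$.
\end{lemma}

\begin{proof}
Let $r$ exceed the supremum. By upper semicontinuity and compactness there are an
open cover $V_1,\dots,V_k$ of $\Omega$ and $a_1,\dots,a_k\in A$ with
$\|T-a_i+G_t\|<r$ for $t\in V_i$. Let $(h_i)$ be a partition of unity in
$Z(B)=C(\Omega)$ subordinate to this cover, and put $a=\sum_ih_ia_i\in A$. Then
$\|T-a+G_t\|\le\sum_ih_i(t)\|T-a_i+G_t\|\le r$ for all $t$, so $\|T-a\|\le r$. The
opposite inequality is clear.
\end{proof}

\begin{theorem}\label{t:main}
The following conditions on $B$ are equivalent.
\begin{enumerate}[(1)]
\item $B$ is centrally prime.
\item Every Glimm ideal of $B$ is $2$-primal.
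\item $\dist\bigl(T,C^*(A\cup Z(B))\bigr)\le14\,\Delta(T,A)$ for all $A$ and $T$.
\item $\Appr(A,B)''=C^*(A\cup Z(B))$ for all $A$.
\item The equality in (4) holds whenever $A$ is generated by $1$ and one positive
element.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(3). By Lemma~\ref{l:basic}(iv) we may assume that
$Z(B)\subseteq A$. Combine Lemma~\ref{l:glimm} with Theorem~\ref{t:formula}. The
implications (3)$\Rightarrow$(4)$\Rightarrow$(5) are clear in view
of~\eqref{e:trivial}.

(2)$\Rightarrow$(1). Let $0\le x,y\le1$ and $xBy=0$. The ideals generated by $x$
and by $y$ have zero product, so each $G_t$ contains $x$ or $y$. Thus
$\|x+G_t\|\le1-\|y+G_t\|$ for all $t$. By the Kat\v etov--Tong theorem there is
$e\in C(\Omega)=Z(B)$ between these two functions of $t$. The elements $e-x$ and
$1-e-y$ are positive modulo every $G_t$, and hence positive.

It remains to show that if (2) fails, then (1) and (5) fail. Let $J_1J_2=0$, with
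neither $J_1$ nor $J_2$ contained in $G_t$. By functional calculus there are
positive contractions $x\in J_1$ and $y\in J_2$ with $\|x+G_t\|=\|y+G_t\|=1$. We
have $xBy=0$. A central $e$ with $x\le e$ and $y\le1-e$ would satisfy both
$e(t)\ge1$ and $e(t)\le0$, so (1) fails.

Put $A=C^*(1,x+y)$. Every irreducible representation annihilates $x$ or $y$, so
$\|[x,W]\|\le\|[x+y,W]\|$ for all $W\in B$. Hence $x\in\Appr(A,B)''$. On the other
hand, the images of $x$ and $y$ in $B/G_t$ are orthogonal positive elements of
norm one. The commutative unital algebra they generate has a character with the
values $1,0$ on them and a character with the values $0,1$. These characters agree
on the image of $C^*(A\cup Z(B))$, which equals the image of $A$, but they differ
on the image of $x$. So $x\notin C^*(A\cup Z(B))$, and (5) fails.
\end{proof}

Together with Lemma~\ref{l:basic}(ii), this proves Theorem~\ref{ti:main}.

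\subsection*{The exact formula}
Recall that a $C^*$-algebra is \emph{antiliminal} if it has no nonzero commutative
hereditary $C^*$-subalgebra.

\begin{theorem}\label{t:exact}
Suppose that $B/G_t$ is prime and antiliminal for every $t\in\Omega$. Then
\[
\Delta(T,A)=2\dist\bigl(T,C^*(A\cup Z(B))\bigr)\qquad\text{for all $A$ and $T$.}
\]
\end{theorem}

\begin{proof}
We may assume that $Z(B)\subseteq A$. The pure states of a unital prime antiliminal
$C^*$-algebra are dense in its state space~\cite[11.2.4]{Di77}. So
Lemma~\ref{l:dense} applies to every $G_t$, and Lemma~\ref{l:glimm} gives
$2\dist(T,A)\le\Delta(T,A)$. The opposite inequality is~\eqref{e:trivial}.
\end{proof}

\begin{corollary}\label{c:exact}
The formula of Theorem~\ref{t:exact} holds if $B$ is simple and
infinite-dimensional, and if $B$ is a von Neumann algebra with no type I summand.
\end{corollary}

\begin{proof}
In the first case the only Glimm ideal is $0$, and $B$ is prime and antiliminal.
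In the second case the hypothesis is also well known (see~\cite{G60}); we recall
why it holds.

Let $J_1,J_2$ be ideals not contained in $G_t$, and choose projections
$p_i\in J_i\setminus G_t$. By the comparison theorem there is a central projection
$z$ with $zp_1\precsim zp_2$ and $(1-z)p_2\precsim(1-z)p_1$. Both $zp_1$ and
$(1-z)p_2$ lie in $J_1\cap J_2$. Since $z(t)\in\{0,1\}$, one of them is not in
$G_t$. So $B/G_t$ is prime.

By the spectral theorem, a nonzero hereditary subalgebra of $B/G_t$ contains the
nonzero image of a projection $p\in B$. Since $B$ has no type I summand, $p$ is the
sum of two equivalent orthogonal projections. So the hereditary subalgebra
contains a copy of $M_2(\C)$ and is not commutative.
\end{proof}

\subsection*{Ultraproducts and sequence algebras}
In these algebras central nets can be replaced by elements of the relative
commutant. For ultraproducts of primitive algebras, the last assertion below is
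Farah's theorem~\cite{F17}.

\begin{corollary}\label{c:ultra}
Let $B_1,B_2,\dots$ be centrally prime, let $\mathcal F$ be the cofinite filter or
a free ultrafilter on $\N$, and let $B$ be the quotient of $\prod_nB_n$ by the
sequences that tend to zero in norm along $\mathcal F$. If $A\subseteq B$ is
separable, then for every $T\in B$ there is a contraction $W\in A'\cap B$ with
\[
\dist\bigl(T,C^*(A\cup Z(B))\bigr)\le14\,\|[T,W]\|.
\]
In particular $(A'\cap B)'\cap B=C^*(A\cup Z(B))$.
\end{corollary}

\begin{proof}
We first check that $B$ is centrally prime. Let $x,y\in B$ be positive contractions
with $xBy=0$, and lift them to sequences $(x_n),(y_n)$ of positive contractions.
Define $\varepsilon_n\ge0$ by
$\varepsilon_n^2=\sup\{\|x_nwy_n\|:w\in B_n,\ \|w\|\le1\}$. Then $\varepsilon_n\to0$
along $\mathcal F$. For an irreducible representation $\theta$ of $B_n$, Kaplansky's
density theorem gives $\|\theta(x_n)\|\,\|\theta(y_n)\|\le\varepsilon_n^2$, so
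$\theta$ annihilates $(x_n-\varepsilon_n)_+$ or $(y_n-\varepsilon_n)_+$. Thus
$(x_n-\varepsilon_n)_+B_n(y_n-\varepsilon_n)_+=0$, and there are $e_n\in Z(B_n)$ with
$(x_n-\varepsilon_n)_+\le e_n$ and $(y_n-\varepsilon_n)_+\le1-e_n$. The image $e$ of
$(e_n)$ is central and satisfies $x\le e$, $y\le1-e$.

By Theorem~\ref{t:main} it remains to find a contraction $W\in A'\cap B$ with
$\|[T,W]\|\ge\Delta(T,A)$. Let $(a^i)$ be dense in $A$. For each $k$ choose a
contraction $W^k\in B$ with
\[
\|[a^i,W^k]\|<1/k\quad(i\le k),\qquad\|[T,W^k]\|>\Delta(T,A)-1/k.
\]
Lift all these elements to sequences, the $W^k$ to sequences of contractions, and
let $N_k$ be the set of coordinates in which the lifts satisfy the same
inequalities. If $\mathcal F$ is the cofinite filter, each $N_k$ is infinite;
choose $n_1<n_2<\cdots$ with $n_k\in N_k$ and put $W_{n_k}=W^k_{n_k}$. If
$\mathcal F$ is an ultrafilter, each $N_k$ belongs to it; put $W_n=W^k_n$ for the
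largest $k\le n$ with $n\in N_k$. In both cases put $W_n=0$ in the remaining
coordinates. The image of $(W_n)$ has the required properties.
\end{proof}

\subsection*{Examples}
The first example shows that a trivial centre is not enough for the approximate
double commutant theorem.

\begin{example}\label{e:two}
Let $\K=\K(\ell^2)$ and $B=(\K\oplus\K)+\C1$, so that $Z(B)=\C1$. Every primal ideal
contains $\K\oplus0$ or $0\oplus\K$. The proper subalgebra
$A=\{k\oplus k:k\in\K\}+\C1$ maps onto the quotient by each of these two ideals.
By Corollary~\ref{c:appr}, $\Appr(A,B)''=B$.
\end{example}

The second example, an algebra of the kind used in~\cite{AB86}, shows that the
Glimm ideals of a centrally prime algebra need not be prime, or even primal. This
is why the last inequality of Theorem~\ref{t:formula} is needed for all
$2$-primal ideals.

\begin{example}\label{e:three}
Let $B$ consist of the sequences $(b_n)$ in $M_2(\C)$ for which there are scalars
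$\mu_i$, $i\in\mathbb Z/3$, such that $b_n\to\operatorname{diag}(\mu_i,\mu_{i+1})$
along the residue class $n\equiv i$. Its centre consists of the convergent scalar
sequences. The Glimm ideals are the kernels of the coordinate maps, which are
primitive, and the ideal $G$ of null sequences. An ideal not contained in $G$ is
nonzero in all large coordinates from at least two residue classes. Two such
ideals therefore have nonzero product. So $G$ is $2$-primal, and $B$ satisfies the
conditions of Theorem~\ref{t:main}. But the three ideals of sequences vanishing on
one residue class have zero product, and none of them lies in $G$. So $G$ is not
primal.
\end{example}

\section{Nets of projections}\label{s:proj}

The unitaries in Theorem~\ref{ti:main} cannot in general be replaced by
projections, even in a factor. We use Connes' spectral gap
theorem~\cite[Theorem~2.1]{Co76}: if $B$ is a $\mathrm{II}_1$ factor without
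property $\Gamma$, with trace $\tau$ and trace norm $\|x\|_2=\tau(x^*x)^{1/2}$, then
there are unitaries $u_1,\dots,u_k\in B$ and $c>0$ such that
\begin{equation}\label{e:gap}
\|x-\tau(x)1\|_2\le c\max_i\|[x,u_i]\|_2\qquad(x\in B).
\end{equation}
The factor of the free group on two generators is an example.

\begin{proposition}\label{p:full}
Let $B$ and $u_1,\dots,u_k$ be as in~\eqref{e:gap}, and let
$A=C^*(u_1,\dots,u_k)$. Then $A\ne B$, and every $A$-central net of projections
eventually takes only the values $0$ and $1$.
\end{proposition}

\begin{proof}
We have $A\ne B$ because $B$ is not separable in norm. Let $E\ne0,1$ be a
projection and put $\varepsilon=\max_i\|[E,u_i]\|$. Replacing $E$ by $1-E$ if
necessary, assume that $\tau(E)\le1/2$. From $[E,u_i]=E[E,u_i]+[E,u_i]E$ we get
$\|[E,u_i]\|_2\le2\varepsilon\|E\|_2$. Also
\[
\|E-\tau(E)1\|_2^2=\tau(E)(1-\tau(E))\ge\tfrac12\|E\|_2^2.
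\]
By~\eqref{e:gap}, $\varepsilon\ge1/(2\sqrt2\,c)$.
\end{proof}

So in this factor every element asymptotically commutes with every $A$-central net
of projections, although $\Delta(T,A)=2\dist(T,A)$ for all $T$ by
Corollary~\ref{c:exact}.

For commutative subalgebras the situation is better. Hadwin~\cite[Theorem~1]{H14}
proved the next statement for von Neumann algebras. We follow his proof; the only
new point is the construction of the partial isometry.

\begin{proposition}\label{p:rr0}
Let $B$ be centrally prime, and suppose that every nonzero hereditary
$C^*$-subalgebra of $B$ contains a nonzero projection, as is the case if $B$ has
real rank zero. Let $Z(B)\subseteq A\subseteq D$ be commutative $C^*$-subalgebras
of $B$, and let $T=T^*\in D$. Then there is an $A$-central net of projections with
$\lim_\lambda\|[T,E_\lambda]\|=\dist(T,A)$.
\end{proposition}

\begin{proof}
For a character $\omega$ of $A$ let $u(\omega)$ and $l(\omega)$ be the largest and
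the smallest value of $\chi(T)$ over the characters $\chi$ of $D$ that extend
$\omega$. The function $u$ is upper and $l$ is lower semicontinuous. Put
$d=\frac12\max(u-l)$. Inserting a continuous function between $u-d$ and $l+d$ shows
that $\dist(T,A)=d$. We may assume that $d>0$. Fix characters $\chi_1,\chi_2$ of $D$
that agree on $A$ and satisfy $\chi_1(T)-\chi_2(T)=2d$.

Let $F\subseteq D$ be finite and $\varepsilon>0$. Choose disjoint neighbourhoods
$V_i$ of $\chi_i$ on which every $h\in F$ differs from $\chi_i(h)$ by at most
$\varepsilon$, and positive contractions $x_i\in D$ supported in $V_i$ with
$\chi_i(x_i)=1$. If $x_1Bx_2$ were zero, there would be a central $e$ with
$\chi_1(e)=1$ and $\chi_2(e)=0$, which is impossible since $e\in A$. So there is a
nonzero $b\in x_1Bx_2$.

Let $q$ be a nonzero projection in the hereditary subalgebra $\overline{b^*Bb}$.
Then $qb^*bq$ is invertible in $qBq$. Indeed, otherwise some state $\sigma$ would
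satisfy $\sigma(q)=1$ and $\sigma(b^*b)=0$, and the second equality forces $\sigma$
to vanish on $\overline{b^*Bb}$. Thus $v=bq(qb^*bq)^{-1/2}$ is a partial isometry
with $v^*v=q$. It lies in $\overline{x_1B}\cap\overline{Bx_2}$, so $v^2=0$, and
\[
E=\tfrac12(v+v^*+vv^*+v^*v)
\]
is a projection. For $h\in F\cup F^*$ we have $\|hv-\chi_1(h)v\|\le\varepsilon$ and
$\|vh-\chi_2(h)v\|\le\varepsilon$. It follows that
\[
\bigl\|[h,E]-\tfrac12(\chi_1(h)-\chi_2(h))(v-v^*)\bigr\|\le4\varepsilon
\qquad(h\in F).
\]
Since $\|v-v^*\|=1$, the projections $E$, indexed by the pairs $(F,\varepsilon)$,
form the required net.
\end{proof}

\section{Open problems}\label{s:problems}

\begin{problem}
What is the best constant in Theorem~\ref{t:main}(3)? It lies between $1/2$ and
$14$. By Theorem~\ref{t:exact}, a constant larger than $1/2$ can be needed only
when some Glimm quotient fails to be prime or fails to be antiliminal.
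\end{problem}

\begin{problem}
For which $B$ is there a constant $C$ such that
$\dist(T,\Appr(A,B)'')\le C\,\Delta(T,A)$ for all $A$ and $T$? Centrally prime
algebras have this property by Theorem~\ref{t:main}. The case $A=\C1$ is settled
in~\cite{S93}, and it shows that not every $B$ does.
\end{problem}

\begin{problem}
In which factors is there a distance formula with nets of projections for all
unital $C^*$-subalgebras? There is one in factors of type I~\cite{H92}, and there is
none in $\mathrm{II}_1$ factors without property $\Gamma$
(Proposition~\ref{p:full}). We do not know the answer for the hyperfinite
$\mathrm{II}_1$ factor.
\end{problem}

\end{document}
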